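\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rS}{\mathrm{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\srank}{srank}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Friedland's theorem\\ on the symmetric rank of symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
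Friedland's theorem asserts that the rank and the symmetric rank of a tensor
$\cS\in\rS^d\F^n$, where $d\ge3$ and $|\F|\ge3$, agree whenever the rank exceeds the rank of the
unfolding by at most one. We give a short proof by elementary linear algebra. It treats all $d$ and $n$
together, and uses neither Kruskal's theorem nor induction. In the single case $d=3$, $\F=\Z_3$ the
original statement is false. In that case we determine all counterexamples.
\end{abstract}

\section{Introduction}

Let $\F$ be a field, let $d\ge3$, and let $\rS^d\F^n$ be the space of symmetric tensors in
$\otimes^d\F^n$. For $\cS\in\rS^d\F^n$ we write $\rank\cS$ for the least number of rank one tensors
with sum $\cS$, and call a decomposition of that length \emph{minimal}. If only symmetric terms
$c\otimes^d\bu$, with $c\in\F$ and $\bu\in\F^n$, are allowed, the least number is $\srank\cS$. (It is $\infty$ if
there is no such decomposition.) Finally, $A(\cS)$ is the $n\times n^{d-1}$ matrix obtained by
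unfolding $\cS$ along one mode; by symmetry it does not matter which. One always has
$\rank A(\cS)\le\rank\cS\le\srank\cS$.

Comon's conjecture is the assertion that $\rank\cS=\srank\cS$. Over $\mathbb{C}$ it was verified for
rank two in \cite{CGLM} and for rank at most $d$ in \cite{ZHQ}. It fails in general. See Lovitz
\cite{Lov} for a counterexample with $d=3$, $n=27$, and for an account of the earlier constructions of
Shitov and of Wang and Seigal.

The main result of Friedland \cite[Theorem 1.1]{Fri} states that the conjecture holds if $|\F|\ge3$ and
\begin{equation}\label{hyp}
\rank\cS\le\rank A(\cS)+1.
\end{equation}
Its proof occupies \S\S2--6 of \cite{Fri}. It uses Kruskal's theorem when $\rank\cS=\rank A(\cS)$.
For $d=3$ it continues with case analyses for $\rank A(\cS)=2$ and $\rank A(\cS)=3$, followed by an induction.
A further argument handles $d\ge4$. For $\F=\R$ and $d=3$, Li \cite{Li} recently extended the
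theorem to $\rank\cS\le\rank A(\cS)+3$. We know of no proof other than Friedland's for general $d$ and $\F$.

The statement needs one correction. If $\bu,\bv$ is a basis of $\Z_3^2$, then
\begin{multline}\label{example}
\otimes^3\bu+\otimes^3\bv+\otimes^3(\bu+\bv)+\otimes^3(\bu-\bv)\\
=(\bv-\bu)\otimes\bv\otimes\bv-\bv\otimes\bu\otimes\bv-\bv\otimes\bv\otimes\bu.
\end{multline}
The four terms on the left are linearly independent, and up to sign they are the only rank one tensors in
$\rS^3\Z_3^2$. So this tensor has symmetric rank $4$, although its rank is at most $3$ and its unfolding has rank
$2$. (The step of \cite{Fri} that fails is case 3(a) in the proof of Theorem 4.1.) That symmetric rank $4$
occurs in $\rS^3\Z_3^2$ was already found by computer by Stavrou \cite{Sta}.

Call $\cS\in\rS^3\Z_3^n$ \emph{exceptional} if
\begin{equation}\label{exc}
\cS=c\otimes^3(\bu_1+\bu_2)+c'\otimes^3(\bu_1-\bu_2)+\sum_{i=1}^m c_i\otimes^3\bu_i,
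\end{equation}
where $m\ge2$, the vectors $\bu_1,\ldots,\bu_m$ are linearly independent, and all $m+2$ coefficients
are nonzero. The following theorem proves Friedland's statement in every instance in which it is true.

\begin{theo}\label{main}
Let $d\ge3$, and let $\cS\in\rS^d\F^n$ satisfy \eqref{hyp}.
\begin{enumerate}
\item If $d\ge4$ or $|\F|\ge4$, then $\srank\cS=\rank\cS$.
\item If $d=3$ and $\F=\Z_3$, then $\srank\cS=\rank\cS$ unless $\cS$ is exceptional.
\end{enumerate}
Every exceptional tensor satisfies $\srank\cS=\rank\cS+1=\rank A(\cS)+2$.
\end{theo}

Our starting point is the identity obtained by interchanging two modes, and the observation that it forces
certain pairs of factors to span the same plane. Both are taken from \cite[\S5]{Fri}. Li \cite[\S\S2.2, 4]{Li} uses the three identities of this kind for $d=3$, after removing all symmetric terms, to bound $\srank\cS-\rank\cS$.
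The simplification here comes from comparing these identities at a single nonsymmetric term. This
shows at once that $d=3$ and that there are exactly three nonsymmetric terms, whose sum is a
$2\times2\times2$ tensor.

The paper is arranged as follows. In \S2 we collect the linear algebra that is needed. In \S3 we treat
$\rS^3\F^2$. In \S4 we carry out the comparison just described and deduce part 1 of Theorem \ref{main}.
The assertions about $\Z_3$ are proved in \S5. No result of the papers cited above is used.

\section{Almost independent vectors}

Lines and planes are linear subspaces of dimension one and two, and \emph{collinear} means lying in one line. We use
three standard facts, valid over every field.
\begin{itemize}
\item The matrix $\x\wedge\y:=\x\otimes\y-\y\otimes\x$ vanishes if $\x,\y$ are collinear. Otherwise its
column space is $\spn(\x,\y)$. In particular, a rank one tensor is symmetric exactly when all its
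factors are collinear.
\item Two nonzero tensor products are collinear exactly when their corresponding factors are collinear.
\item Suppose that a subspace $\bU$ contains all the factors in one mode of a decomposition of a symmetric
tensor $\cS$. Then $\bU$ contains the columns of $A(\cS)$. Since $A(\cS)$ is the unfolding in every
mode, $\cS\in\rS^d\bU$.
\end{itemize}

Call $\bv_1,\ldots,\bv_r$ \emph{almost independent} if the space of linear relations among them has
dimension at most one. By the third fact, in a decomposition of $\cS$ with at most $\rank A(\cS)+1$
terms, the factors in each mode are almost independent.

\begin{lemma}\label{almost}
Let $\bv_1,\ldots,\bv_r$ be almost independent.
\begin{enumerate}
\item[(a)] A subspace of dimension $k$ contains $\bv_i$ for at most $k+1$ indices $i$.
\item[(b)] If $\sum_i\bv_i\otimes\cT_i=0$, then the tensors $\cT_1,\ldots,\cT_r$ are collinear.
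\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any $k+2$ vectors in the subspace satisfy two independent relations.
(b) Every row of the matrix with columns $\cT_1,\ldots,\cT_r$ is a relation among the $\bv_i$. So this
matrix has rank at most one.
\end{proof}

\section{The case $d=3$, $n=2$}

The next lemma is the valid part of the bound in \cite[Theorem 4.1]{Fri}. We follow the idea used there, with fewer cases.

\begin{lemma}\label{binary}
If $|\F|\ge4$ and $\cT\in\rS^3\F^2$, then $\srank\cT\le3$.
\end{lemma}

\begin{proof}
Let $\cT\ne0$, and view it as a trilinear form on the dual space. For a basis $\bu,\bv$ with dual basis
$\phi,\psi$, its coordinates are
\[
s_0=\cT(\phi,\phi,\phi),\quad s_1=\cT(\phi,\phi,\psi),\quad
s_2=\cT(\phi,\psi,\psi),\quad s_3=\cT(\psi,\psi,\psi).
\]
If $s_1s_2\ne0$, then $\cT-(s_1s_2)^{-1}\otimes^3(s_1\bu+s_2\bv)$ has both middle coordinates zero, so it
is a combination of $\otimes^3\bu$ and $\otimes^3\bv$. Thus it suffices to find a basis with $s_1s_2\ne0$.

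Replacing $\psi$ by $\psi+a\phi$ turns $s_1s_2$ into
\[
(s_1+as_0)(s_2+2as_1+a^2s_0).
\]
If $s_0\ne0$ or $2s_1\ne0$, this is a nonzero polynomial in $a$ of degree at most $3$, so some $a\in\F$
is not a root. If $s_3\ne0$ or $2s_2\ne0$, interchange $\phi$ and $\psi$ first. There remains the case
$s_0=s_3=2s_1=2s_2=s_1s_2=0$. Here exactly one of $s_1,s_2$ is nonzero and the characteristic is $2$.
Replacing $\phi$ by $\phi+\psi$ turns $s_0$ into $3(s_1+s_2)\ne0$, a case already settled.
\end{proof}

\section{Theorem \ref{main} for $d\ge4$ or $|\F|\ge4$}

\begin{lemma}\label{key}
Let $\F$ be any field, let $d\ge3$, and let $\cS\in\rS^d\F^n$ satisfy \eqref{hyp}. Suppose that a minimal
decomposition of $\cS$ has a nonsymmetric term. Then $d=3$, exactly three terms are nonsymmetric, and
their sum lies in $\rS^3\bU$ for some plane $\bU$.
\end{lemma}

\begin{proof}
Write the decomposition as
\[
\cS=\sum_{i=1}^r\x_i\otimes\y_i\otimes\z_i\otimes\cW_i,
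\]
where $\cW_i$ is the product of the last $d-3$ factors ($\cW_i=1$ if $d=3$). By \eqref{hyp}, the factors
in each mode are almost independent. Put
\[
I=\{i:\x_i\wedge\y_i\ne0\},\quad J=\{i:\x_i\wedge\z_i\ne0\},\quad K=\{i:\y_i\wedge\z_i\ne0\},
\]
and $N=I\cup J$. After reordering the terms and the modes, $\x_1$ and $\y_1$ are not collinear. Then $\z_1$
is not collinear with both of them. Interchanging the first two modes if necessary, we may
assume that $1\in I\cap J$.

Since $\cS$ is unchanged by a transposition of two modes,
\begin{equation}\label{swap}
\begin{split}
\sum_{i\in I}(\x_i\wedge\y_i)\otimes\z_i\otimes\cW_i&=0,\\
\sum_{i\in J}(\x_i\wedge\z_i)\otimes\y_i\otimes\cW_i&=0,\\
\sum_{i\in K}(\y_i\wedge\z_i)\otimes\x_i\otimes\cW_i&=0.
\end{split}
\end{equation}
By Lemma \ref{almost}(b), applied to the $\z_i$, the nonzero tensors $(\x_i\wedge\y_i)\otimes\cW_i$,
$i\in I$, are collinear. Hence
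\begin{equation}\label{const}
\spn(\x_i,\y_i)\ \text{ and }\ \spn(\cW_i)\ \text{ do not depend on } i\in I.
\end{equation}
The same holds for $J$ with $\spn(\x_i,\z_i)$, and for $K$ with $\spn(\y_i,\z_i)$.

\smallskip
\emph{Step 1: $|N|\ge3$.} All summands in \eqref{swap} are nonzero, so $|I|,|J|\ge2$. If $|N|=2$, then
$I=J=\{1,k\}$ for some $k$. The first two identities then show that terms $1$ and $k$ of the decomposition
have collinear factors in each of the modes $2,\ldots,d$. Their sum has rank at most one, contradicting minimality.

\smallskip
\emph{Step 2: $d=3$.} Since $1\in I\cap J$, \eqref{const} shows that $\cW_i$ is collinear with $\cW_1$ for
every $i\in N$. If $d\ge4$, at least three factors in the fourth mode lie in one line, contradicting
Lemma \ref{almost}(a).

\smallskip
\emph{Step 3: the plane.} As $d=3$, the nonsymmetric terms are those indexed by $N$. Their sum $\cT$ is
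symmetric, because $\cS$ and the other terms are. If $N\subseteq K$, the plane attached to $K$
contains $\y_i$ for all $i\in N$. Otherwise choose $k\in N\setminus K$. Then $\y_k,\z_k$ are collinear, so
$k\in I\cap J$ and $\spn(\x_k,\y_k)=\spn(\x_k,\z_k)$. Thus $I$ and $J$ have the same plane, and it contains
$\x_i$ for all $i\in N$. In either case a plane $\bU$ contains all the factors of $\cT$ in one mode.
Hence $\cT\in\rS^3\bU$, and $|N|\le3$ by Lemma \ref{almost}(a).
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
Take a minimal decomposition of $\cS$. If all its terms are symmetric, we are done. Otherwise Lemma \ref{key}
gives $d=3$, so $|\F|\ge4$. By Lemma \ref{binary}, the three nonsymmetric terms can be replaced by at most
three symmetric ones.
\end{proof}

\section{Symmetric $3$-tensors over $\Z_3$}

Let $\F=\Z_3$, and let $\bU\subseteq\F^n$ be a plane with basis $\bu_1,\bu_2$. Its four lines give the tensors
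\begin{equation}\label{four}
\otimes^3\bu_1,\quad\otimes^3\bu_2,\quad\otimes^3(\bu_1+\bu_2),\quad\otimes^3(\bu_1-\bu_2).
\end{equation}
Their coordinates, as in \S3, are $(1,0,0,0)$, $(0,0,0,1)$, $(1,1,1,1)$ and $(1,-1,1,-1)$. So they form a
basis of $\rS^3\bU$. Any symmetric decomposition of $\cT\in\rS^3\bU$ can be projected into $\bU$. Therefore
$\srank\cT$ is the number of nonzero coefficients of $\cT$ in the basis \eqref{four}.

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
Suppose that $\srank\cS>\rank\cS=m+1$. By Lemma \ref{key},
\[
\cS=\cT+\sum_{i=3}^m c_i\otimes^3\bu_i,\qquad c_i\ne0,\quad \cT\in\rS^3\bU,
\]
for a plane $\bU=\spn(\bu_1,\bu_2)$. Necessarily $\srank\cT>3$, so all four coefficients of $\cT$ in the basis \eqref{four} are nonzero.
By \eqref{hyp}, $\dim\spn(\bu_1,\ldots,\bu_m)\ge\rank A(\cS)\ge m$. Thus the $\bu_i$ are linearly
independent and $\cS$ is exceptional.
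\end{proof}

It remains to show that each exceptional tensor really is a counterexample.

\begin{proof}[Proof of the last assertion of Theorem \ref{main}]
Let $\cS$ be given by \eqref{exc}, and let $\cT$ be the sum of its four terms that lie in $\rS^3\bU$, where
$\bU=\spn(\bu_1,\bu_2)$. Then $\srank\cT=4$. It follows that $\rank A(\cT)=2$, since otherwise $\cT$
would be a multiple of some $\otimes^3\bu$. Hence $\rank A(\cS)=m$. Moreover $\cT\in\bU\otimes\rS^2\bU$, and
$\rS^2\bU$ is spanned by $\otimes^2\bu_1$, $\otimes^2\bu_2$ and $\otimes^2(\bu_1+\bu_2)$. So $\rank\cT\le3$
and $\rank\cS\le m+1$. Lemma \ref{key} now applies, and with the basis \eqref{four} it gives
\[
\srank\cS\le\rank\cS+1\le m+2.
\]
We finish by proving $\srank\cS\ge m+2$ by induction on $m$. For $m=2$ we have $\cS=\cT$.

Let $m\ge3$. By projecting, we may assume that $\bu_1,\ldots,\bu_m$ is a basis of $\F^n$. Suppose that
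$\cS=\sum_{i=1}^k b_i\otimes^3\bv_i$ with $k\le m+1$ nonzero terms. Then the $\bv_i$ are almost independent.
Let $\phi$ be the $m$-th coordinate functional, and put
\[
L=\{i:\phi(\bv_i)\ne0\},\qquad \mathbf{V}=\spn(\bv_i:i\in L),\qquad \rho=\dim\mathbf{V}.
\]
Applying $\phi$ in one mode gives
\[
c_m\,\bu_m\otimes\bu_m=\sum_{i\in L}b_i\phi(\bv_i)\,\bv_i\otimes\bv_i=BDB^\top,
\]
where $B$ has columns $\bv_i$, $i\in L$, and $D$ is an invertible diagonal matrix. In particular,
$\bu_m\in\mathbf{V}$. Sylvester's inequality states that $\rank XY\ge\rank X+\rank Y-\ell$ when $X$ has $\ell$
columns. It gives $1\ge2\rho-|L|$. Since $|L|\le\rho+1$ by Lemma \ref{almost}(a), we obtain $\rho\le2$.

Now project along $\bu_m$ onto $\spn(\bu_1,\ldots,\bu_{m-1})$ in all three modes. The image of $\mathbf{V}$ has
dimension $\rho-1\le1$. So the images of the terms indexed by $L$ combine into at most $\rho-1<|L|$ symmetric terms.
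The image of $\cS$ therefore has symmetric rank at most $k-1\le m$. But this image is
$\cS-c_m\otimes^3\bu_m$, which has symmetric rank at least $m+1$ by the induction hypothesis. This is a contradiction.
\end{proof}

\end{document}
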